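\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathsf{F}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\ci}{\mathsf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gv}{\,|\,}

\title{The integrality gap of score equivalent facets\\ in Bayesian network structure learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subject of this paper is the relaxation of the \emph{family-variable polytope} given by the non-negativity and convexity constraints together with all \emph{score equivalent} (SE) facets, that is, by all extreme supermodular functions. Cussens, Haws and Studen\'y proved that SE faces suffice for maximizing an SE objective, and found by computer an objective in five variables for which SE facets do not.

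We determine the size of this failure up to a power of the logarithm. For $n$ variables, the worst ratio of the relaxed optimum to the true optimum of an SE objective lies between $n/(\log n)^{3+o(1)}$ and $17n/\log_2 n$. The lower bound holds even for BIC scores of binary databases. The upper bound holds for all objectives and needs only the generalized cluster inequalities. Thus, in the worst case, all the other SE facets together gain no more than a factor $(\log n)^{2+o(1)}$.

We also show that a ratio this close to $n$ requires many parent sets. For fractional solutions with at most $K$ parent sets per node, the ratio is at most $Kn\,2^{-\Omega(\sqrt{\log n})}$.
\end{abstract}

\section{Introduction}\label{sec.intro}

In score-based learning of a \emph{Bayesian network} (BN) one looks for an acyclic directed graph that maximizes a score computed from data. The integer programming approach to this task \cite{JSGM10,Cus11,BC13} encodes a graph by the indicators of its parent sets, so that the score becomes a linear objective on the \emph{family-variable polytope} $\F$. Solvers bound the optimum by maximizing over a relaxation of $\F$, and it therefore matters how accurate the available relaxations are.

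The usual scores are \emph{score equivalent} (SE), which means constant on Markov equivalence classes. Cussens, Haws and Studen\'y \cite{CHS17} identified the facets of $\F$ that have SE normal vectors with the extreme supermodular functions. This class contains the generalized cluster inequalities \cite{Cus11,CJKB17} and the inequalities given by connected matroids \cite{Stu15}. Let $\F^*$ be the relaxation specified by all SE facets and the non-negativity and convexity constraints.

By \cite[Theorem~3]{CHS17}, an SE objective is maximized exactly once one imposes, in addition, the facets of the \emph{characteristic-imset polytope} that miss the origin. Its authors had first conjectured that $\F^*$ alone is enough. They confirmed this for $n=4$ variables and refuted it for $n=5$, by an objective whose relaxed optimum exceeds the true one by a small unspecified factor $1+\epsilon$ \cite[\S\,11--12]{CHS17}. This leaves open whether SE facets are at least approximately sufficient.

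We show that they are very far from it. Let $\sigma_n$ be the supremum, over SE objectives, of the ratio of the maximum over $\F^*$ to the maximum over $\F$. Trivially $\sigma_n\leq n$. Our main result is that, for an absolute constant $c>0$ and all large $n$,
\begin{equation}\label{eq.main}
\frac{c\,n}{(\log n)^3(\log\log n)^4}\ \leq\ \sigma_n\ \leq\ \frac{17\,n}{\log n}\,.
\end{equation}
Here and below, $\log$ denotes the binary logarithm. Thus $\sigma_n=n/(\log n)^{\Theta(1)}$. We do not determine the exact power of the logarithm.

The closest quantitative results we know of come from index coding. Blasiak, Kleinberg and Lubetzky \cite{BKL11} studied a linear program built from submodularity, which is essentially dual to maximizing a zero-one objective over $\F^*$. On lexicographic powers of the five-cycle, their program exceeds the independence number by a factor $n^{0.139}$. In \cite{BKL10} they approximated the broadcast rate within a factor $O(n\log\log n/\log n)$, and the greedy proof of our upper bound is in the spirit of that work. Our lower bound uses a different construction. One of its ingredients is borrowed from the Ruzsa--Szemer\'edi graphs of Fischer et al.\ \cite{FLN02} (see also \cite{GKK12}): shifting a point along one of many nearly orthogonal vectors changes one scalar product a lot and the others only a little.

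\smallskip
The paper is arranged as follows. In \S\,\ref{sec.notation} we fix notation and state the results of \cite{CHS17} that we use, and in \S\,\ref{sec.poly} we describe $\F^*$ by polymatroids. The upper bound is proved in \S\,\ref{sec.upper}. In \S\,\ref{sec.system} we construct a system of parent sets that carries a heavy point of $\F^*$, and in \S\,\ref{sec.small} we show that an acyclic graph can use only few of them. The lower bound, with its consequences for BIC and for the characteristic-imset polytope, follows in \S\,\ref{sec.lower}. In \S\,\ref{sec.few} we prove that no construction with one parent set per node can give that bound. The appendix contains a standard lemma on nearly orthogonal vectors.

\section{Notation and basic concepts}\label{sec.notation}

Let $N$ be a set of $n\geq 2$ nodes. A \emph{family} is a pair $(a\gv B)$ with $a\in N$ and $\emptyset\neq B\subseteq N\setminus\{a\}$, and $\Upsilon$ is the set of all families. An acyclic directed graph $G$ over $N$ is encoded by $\eta_G\in\{0,1\}^\Upsilon$, where $\eta_G(a\gv B)=1$ iff $B$ is the parent set of $a$ in $G$. The polytope $\F$ is the convex hull of these vectors. Its points satisfy the \emph{non-negativity} and \emph{convexity} constraints
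\begin{equation}\label{eq.basic}
\eta\geq 0,\qquad \sum_{B}\eta(a\gv B)\leq 1\quad\text{for } a\in N .
\end{equation}

A set of families is \emph{acyclic} if all its members occur in one acyclic graph. Equivalently, it can be listed as $(a_1\gv B_1),\ldots,(a_h\gv B_h)$ so that
\begin{equation}\label{eq.acyclic}
a_i\notin B_j\cup\{a_j\}\qquad\text{whenever } i<j .
\end{equation}
For $\A\subseteq\Upsilon$, let $\alpha(\A)$ be the largest size of an acyclic subset of $\A$.

A real function $m$ on the subsets of $N$ is \emph{standardized} if $m(S)=0$ for $|S|\leq 1$. It is \emph{supermodular} if $m(S)+m(T)\leq m(S\cup T)+m(S\cap T)$ for all $S,T$. For a standardized $m$ we put
\[
o_m(a\gv B):=m(B\cup\{a\})-m(B).
\]
An objective $o\in\R^\Upsilon$ is \emph{SE} if $\langle o,\eta_G\rangle$ depends only on the Markov equivalence class of $G$. A facet of $\F$ is \emph{SE} if its normal vector is. We use two results of \cite{CHS17}, whose numbering we take from the arXiv version.
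\begin{itemize}
\item[(A)] The SE objectives are exactly the vectors $o_m$ with $m$ standardized \cite[\S\,6]{CHS17}.
\item[(B)] The SE facets are given exactly by the inequalities $\langle o_m,\eta\rangle\leq m(N)$, where $m$ generates an extreme ray of the pointed cone of standardized supermodular functions \cite[Theorems 1 and 2]{CHS17}.
\end{itemize}

\begin{definition}[SE relaxation, gap]
Let $\F^*$ be the set of $\eta\in\R^\Upsilon$ that satisfy \eqref{eq.basic} and all inequalities defining SE facets of $\F$. For an objective $o$ write
\[
\opt(o):=\max_{\eta\in\F}\,\langle o,\eta\rangle,\qquad \opt^*(o):=\max_{\eta\in\F^*}\,\langle o,\eta\rangle .
\]
The \emph{gap} $\sigma_n$ is the supremum of $\opt^*(o)/\opt(o)$ over SE objectives with $\opt(o)>0$.
\end{definition}

The empty graph has the code $0$, so scores are measured relative to the empty graph. Since every single family is acyclic, $\opt(o)=0$ forces $o\leq 0$ and hence $\opt^*(o)=0$.

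\section{Elementary facts on polymatroids}\label{sec.poly}

A \emph{polymatroid} on $N$ is a non-decreasing submodular set function $r$ with $r(\emptyset)=0$. For arbitrary $X,Z\subseteq N$ put $r(X\gv Z):=r(X\cup Z)-r(Z)$; we omit braces around singletons. This quantity is non-negative, non-decreasing in $X$ and non-increasing in $Z$. It obeys the chain rule $r(X\cup Y\gv Z)=r(X\gv Z)+r(Y\gv X\cup Z)$.

The duality transformation of \cite[\S\,8]{CHS17} gives the following description of $\F^*$.

\begin{lemma}\label{lem.poly}
A vector $\eta\geq 0$ belongs to $\F^*$ iff, for every polymatroid $r$ on $N$,
\begin{equation}\label{eq.poly}
\sum_{(a\gv B)\in\Upsilon}\eta(a\gv B)\cdot r\bigl(a\gv N\setminus(B\cup\{a\})\bigr)\ \leq\ r(N).
\end{equation}
In particular, $0\leq\eta'\leq\eta$ and $\eta\in\F^*$ imply $\eta'\in\F^*$.
\end{lemma}

\begin{proof}
A standardized supermodular $m$ is non-decreasing, so $r(T):=m(N)-m(N\setminus T)$ is a polymatroid. For this $r$, \eqref{eq.poly} reads $\langle o_m,\eta\rangle\leq m(N)$. The choice $r(T):=|T\cap\{a\}|$ gives the convexity constraint for $a$. By (B), the condition is sufficient.

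Conversely, let $\eta\in\F^*$ and let $r$ be a polymatroid. Put $\lambda_a:=r(a\gv N\setminus\{a\})\geq 0$. The function $m(S):=r(N)-r(N\setminus S)-\sum_{a\in S}\lambda_a$ is standardized and supermodular, hence a conic combination of extreme ones. Thus $\langle o_m,\eta\rangle\leq m(N)$ by (B). Adding the convexity constraints with multipliers $\lambda_a$ yields \eqref{eq.poly}.
\end{proof}

The next inequality is what will make our fractional point feasible. For an integer $L\geq 2$, let $E:=\{0,1\}^L$ and let $\mathcal T$ be the set of binary words of length less than $L$, including the empty word. For a word $u$, let $|u|$ be its length and $[u]\subseteq E$ the set of elements with prefix $u$. Thus $[u]$ is the disjoint union of $[u0]$ and $[u1]$ for $u\in\mathcal T$.

\begin{lemma}\label{lem.merge}
Let $r$ be a polymatroid on $N\supseteq E$, let $U\subseteq E$, and let $Z_u\subseteq N$ for $u\in\mathcal T$. For $x\in E$ put $D_x:=\bigcup\{Z_u: u\in\mathcal T,\ x\in[u1]\}$. Then
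\[
\sum_{x\in U} r(x\gv D_x)\ \leq\ r(U)+\sum_{u\in\mathcal T} r\bigl(U\cap[u0]\gv Z_u\bigr).
\]
\end{lemma}

\begin{proof}
For any $X,Y,K,Z\subseteq N$,
\[
r(Y\gv K\cup Z)\leq r(X\gv K\cup Z)+r(Y\gv X\cup K\cup Z)\leq r(X\gv Z)+r(Y\gv X\cup K).
\]
Adding $r(X\gv K)$ gives
\begin{equation}\label{eq.merge}
r(X\gv K)+r(Y\gv K\cup Z)\ \leq\ r(X\cup Y\gv K)+r(X\gv Z).
\end{equation}
Put $K_u:=\emptyset$ for the empty word, and recursively $K_{u0}:=K_u$ and $K_{u1}:=K_u\cup Z_u$. Then $K_x=D_x$ for $x\in E$. Writing $\rho_u:=r(U\cap[u]\gv K_u)$, we get from \eqref{eq.merge} that $\rho_{u0}+\rho_{u1}\leq\rho_u+r(U\cap[u0]\gv Z_u)$. The sum of these inequalities over $u\in\mathcal T$ telescopes to the claim.
\end{proof}

\section{An upper bound on the gap}\label{sec.upper}

We first pass to families on which both the objective and the fractional point are large.

\begin{lemma}\label{lem.uniform}
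Let $\eta$ satisfy \eqref{eq.basic}, let $o\in\R^\Upsilon$, and assume $V:=\langle o,\eta\rangle>0$. Then there are $\varepsilon\in(0,1/8]$, $\A\subseteq\Upsilon$ and $W\subseteq N$ such that
\[
|W|\geq\varepsilon n,\qquad \sum_{B:\,(a\gv B)\in\A}\eta(a\gv B)\geq\varepsilon\ \ \text{for } a\in W,\qquad \opt(o)\geq\frac{V\cdot\alpha(\A)}{6n\sqrt\varepsilon}\,.
\]
\end{lemma}

\begin{proof}
Put $\theta:=V/(2n)$. The families with $o(a\gv B)<\theta$ contribute at most $V/2$ to $V$. For $i\geq 0$, let $\A_i$ consist of the families with $2^i\theta\leq o(a\gv B)<2^{i+1}\theta$, and let $M_i$ be the sum of $\eta$ over $\A_i$. Then $\sum_i 2^{i+1}M_i\geq n$, so $M_i\geq 4^{-i-1}n$ for some $i$.

Take $\A:=\A_i$ and $\varepsilon:=2^{-2i-3}$, and let $W$ be the set of nodes that satisfy the middle condition. Then $2\varepsilon n\leq M_i\leq|W|+\varepsilon n$. Finally, $\opt(o)\geq 2^i\theta\cdot\alpha(\A)$ and $2^i\theta=V/(2n\sqrt{8\varepsilon})$.
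\end{proof}

\begin{theorem}\label{thm.upper}
Every objective $o\in\R^\Upsilon$, whether SE or not, satisfies
\[
\opt^*(o)\ \leq\ \frac{17\,n}{\log n}\cdot\opt(o).
\]
\end{theorem}

\begin{proof}
We may assume $V:=\opt^*(o)>0$. Apply Lemma~\ref{lem.uniform} to an optimal $\eta\in\F^*$ and put $W_0:=W$. While $W_j\neq\emptyset$, choose $(a_j\gv B_j)\in\A$ with $a_j\in W_j$ so that $W_{j+1}:=W_j\setminus(B_j\cup\{a_j\})$ is as large as possible.

Consider \eqref{eq.poly} for $r(T):=\min\{|T\cap W_j|,\,|W_{j+1}|+1\}$. Each $(a\gv B)\in\A$ with $a\in W_j$ has coefficient $1$ there. Hence
\[
|W_{j+1}|+1\ \geq\ \varepsilon|W_j|\ \geq\ \tfrac{\varepsilon}{2}\,(|W_j|+1).
\]
The process ends with $W_h=\emptyset$ for some $h\geq 1$, and then $1\geq(\varepsilon/2)^{h+1}n$. The $h$ chosen families, listed in reverse order, satisfy \eqref{eq.acyclic}. Therefore $\alpha(\A)\geq h\geq\log n/(2\log(2/\varepsilon))$. Since $\sqrt\varepsilon\,\log(2/\varepsilon)\leq\sqrt2$ on $(0,1/8]$, we obtain $\opt(o)\geq V\log n/(12\sqrt2\,n)$.
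\end{proof}

Apart from \eqref{eq.basic}, the proof used only the \emph{generalized cluster inequalities}
\begin{equation}\label{eq.cluster}
\sum_{a\in C}\ \sum_{B:\,|B\cap C|\geq k}\eta(a\gv B)\leq|C|-k\qquad\text{for } C\subseteq N,\ 1\leq k<|C| .
\end{equation}
For this weaker relaxation and general objectives, the order $n/\log n$ is exact.

\begin{example}\label{exa.tour}
There is a tournament on $N$ with no transitive subtournament on more than $2\log n+1$ nodes \cite{EM64}. Let $o$ be the indicator of its families and $\eta:=o/2$. If $q\geq 1$ nodes of $C$ each have at least $k$ parents in $C$, then counting the arcs among them gives $\binom q2\leq q(|C|-1-k)$. Thus $q<2(|C|-k)$, and $\eta$ satisfies \eqref{eq.cluster}. However, $\langle o,\eta\rangle\geq(n-1)/2$ while $\opt(o)\leq 2\log n+1$.
\end{example}

\section{A system of parent sets}\label{sec.system}

We will apply Lemma~\ref{lem.merge} to many sets $U_s\subseteq E$, indexed by seeds $s$. The sets $Z_u$ for one seed are assembled from pieces of the sets $U_{s'}$ of other seeds, in such a way that the error terms of the lemma add up by the chain rule. Fix $L\geq 2$ and put
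\[
k:=\lceil\log(6L)\rceil,\qquad \Delta:=40kL,\qquad d:=10k\Delta .
\]
Then $6L\leq 2^k<12L$. By Lemma~\ref{lem.orth} in the appendix, there are vectors $\varphi_u\in\{-1,1\}^d$, $u\in\mathcal T$, with $|\langle\varphi_u,\varphi_w\rangle|\leq\Delta$ for $u\neq w$.

\begin{definition}[seed, move, marked and blocked words]
A \emph{seed} is an element $s=(s_1,\ldots,s_k)$ of the group $\Gamma:=(\Z_{2d}^{\,d})^k$. For $u\in\mathcal T$ put
\[
\Phi_s(u):=\bigl(\langle s_1,\varphi_u\rangle,\ldots,\langle s_k,\varphi_u\rangle\bigr)\in\Z_{2d}^{\,k}.
\]
The seed $s$ \emph{marks} $u$ if $\Phi_s(u)\in\{0,\ldots,d-1\}^k$. It \emph{blocks} $u$ if $\Phi_s(u)\in\{-5\Delta,\ldots,d-1+5\Delta\}^k$ modulo $2d$. Let $E_s$ be the set of $x\in E$ that have no prefix blocked by $s$.

A \emph{move at $u$} adds or subtracts an element $\mu(u,e):=(e_1\varphi_u,\ldots,e_k\varphi_u)$, where $e\in\{0,1\}^k$.
\end{definition}

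\begin{lemma}\label{lem.seeds}
The following statements hold.
\begin{itemize}
\item[(i)] For every $s\in\Gamma$ and $u\in\mathcal T$ there is a unique pair $(p,e)\in\Gamma\times\{0,1\}^k$ such that $p$ marks $u$ and $s=p+\mu(u,e)$.
\item[(ii)] If $p$ marks $u$, and $s$ is obtained from $p$ by at most five moves at words other than $u$, then $s$ blocks $u$.
\item[(iii)] $\sum_{s\in\Gamma}|E_s|\geq|\Gamma|\cdot 2^L/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting $\mu(u,e)$ from $s$ subtracts $d\cdot e$ from $\Phi_s(u)$, which gives (i). A move at $w\neq u$ changes each coordinate of $\Phi_s(u)$ by at most $\Delta$, which gives (ii).

For a uniformly random $s$, the vector $\Phi_s(u)$ is uniform on $\Z_{2d}^{\,k}$. Hence $u$ is blocked with probability $2^{-k}(1+1/k)^k<3\cdot2^{-k}\leq 1/(2L)$. Every $x\in E$ has $L$ prefixes in $\mathcal T$, and (iii) follows.
\end{proof}

Suppose that a set $U_s\subseteq E_s$ has been chosen for every seed; the choice is made in \S\,\ref{sec.small}. For $s\in\Gamma$ and $u\in\mathcal T$, take $(p,e)$ from Lemma~\ref{lem.seeds}(i) and define
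\begin{equation}\label{eq.Z}
Z(s,u):=\bigcup\bigl\{\,U_{p+\mu(w,e)}\cap[w0]\ :\ |w|=|u|,\ w\neq u,\ p\text{ marks }w\,\bigr\}.
\end{equation}
For $x\in E$ define
\[
D(s,x):=\bigcup\{Z(s,u): u\in\mathcal T,\ x\in[u1]\},\qquad B(s,x):=E\setminus\bigl(D(s,x)\cup\{x\}\bigr).
\]
Since $Z(s,u)$ is disjoint from $[u]$, the set $D(s,x)$ contains neither $x$ nor the element that differs from $x$ only in the last bit. In particular, $B(s,x)\neq\emptyset$.

\begin{lemma}\label{lem.feasible}
For any choice of the sets $U_s$ and every polymatroid $r$ on $N\supseteq E$,
\[
\sum_{s\in\Gamma}\ \sum_{x\in U_s}r\bigl(x\gv D(s,x)\bigr)\ \leq\ 12L^2\,|\Gamma|\cdot r(N).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.merge}, the left-hand side is at most
\[
|\Gamma|\cdot r(N)+\sum_{s\in\Gamma}\sum_{u\in\mathcal T}r\bigl(U_s\cap[u0]\gv Z(s,u)\bigr).
\]
By Lemma~\ref{lem.seeds}(i), the pairs $(s,u)$ correspond bijectively to the triples $(p,e,u)$ in which $p$ marks $u$. Group the terms of the double sum by $p$, $e$ and $|u|$. Within one group, let $u_1,\ldots,u_q$ be the words of the given length marked by $p$, and put $Y_j:=U_{p+\mu(u_j,e)}\cap[u_j0]$. By \eqref{eq.Z}, the group contributes
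\[
\sum_{j=1}^q r\Bigl(Y_j\,\Big|\,\bigcup_{i\neq j}Y_i\Bigr)\ \leq\ \sum_{j=1}^q r\Bigl(Y_j\,\Big|\,\bigcup_{i<j}Y_i\Bigr)\ =\ r\Bigl(\bigcup_j Y_j\Bigr)\ \leq\ r(N).
\]
There are $|\Gamma|\,2^kL$ groups, and $1+2^kL\leq 12L^2$.
\end{proof}

\section{Acyclic subsystems are small}\label{sec.small}

The sets $U_s$ will be random. The following concept isolates the deterministic part of the condition $y\in D(s,x)$.

\begin{definition}[link, target]
Let $s\in\Gamma$ and $x,y\in E$. A \emph{link from $(s,x)$ to $y$} is a tuple $(u,w,p,e)$ such that
\begin{itemize}
\item $u,w\in\mathcal T$ are distinct words of equal length, both marked by the seed $p$,
\item $x\in[u1]$ and $y\in[w0]$,
\item $s=p+\mu(u,e)$ and $y\in E_t$, where $t:=p+\mu(w,e)$.
\end{itemize}
The seed $t$ is the \emph{target} of the link.
\end{definition}

Thus $y\in D(s,x)$ iff some link from $(s,x)$ to $y$ has a target $t$ with $y\in U_t$. Links do not depend on the sets $U_s$. The next lemma shows that an acyclic subsystem cannot use the same random decision twice.

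\begin{lemma}\label{lem.links}
Let $x\in E_s$, $\tilde x\in E_{\tilde s}$ and $y\in E$.
\begin{itemize}
\item[(i)] There is at most one link from $(s,x)$ to $y$.
\item[(ii)] If there is a link from $(\tilde s,\tilde x)$ to $x$, then a link from $(s,x)$ to $y$ and a link from $(\tilde s,\tilde x)$ to $y$ cannot have the same target.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that by Lemma~\ref{lem.seeds}(i) a link from $(s,x)$ to $y$ is determined by the length of its words. Suppose $(u,w,p,e)$ and $(u',w',p',e')$ are two such links with $|u|\neq|u'|$. The target of the second is
\[
t'=p+\mu(u,e)-\mu(u',e')+\mu(w',e'),
\]
and none of $u,u',w'$ equals $w$. By Lemma~\ref{lem.seeds}(ii), $t'$ blocks the prefix $w$ of $y$. This contradicts $y\in E_{t'}$.

For (ii), let $(u',w',p',e')$ be the link from $(\tilde s,\tilde x)$ to $x$, and let $t'$ be its target. The seed $\tilde s=p'+\mu(u',e')$ blocks the prefix $w'$ of $x$, whereas $x\in E_s$. Hence $\tilde s\neq s$.

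Suppose that a link $(u,w,p,e)$ from $(s,x)$ to $y$ and a link $(\tilde u,\tilde w,\tilde p,\tilde e)$ from $(\tilde s,\tilde x)$ to $y$ have the same target:
\begin{equation}\label{eq.target}
p+\mu(w,e)=\tilde p+\mu(\tilde w,\tilde e).
\end{equation}
If $\tilde u=u$, then $\tilde w=w$, since both are the prefix of $y$ of length $|u|$. Lemma~\ref{lem.seeds}(i) applied to \eqref{eq.target} would then give $(\tilde p,\tilde e)=(p,e)$ and $\tilde s=s$. Therefore $\tilde u\neq u$. Moreover, $u$ is not a prefix of $y$, so $u\notin\{w,\tilde w\}$. By \eqref{eq.target},
\[
\tilde s=p+\mu(w,e)-\mu(\tilde w,\tilde e)+\mu(\tilde u,\tilde e)
\]
is obtained from $p$ by three moves at words other than $u$. Hence $\tilde s$ blocks $u$.

As $\tilde x\in E_{\tilde s}$, the word $u$ is not a prefix of $\tilde x$, and so $u'\neq u$. Also $w'\neq u$, because $x$ lies in both $[w'0]$ and $[u1]$. Thus $t'=\tilde s-\mu(u',e')+\mu(w',e')$ is obtained from $p$ by five moves at words other than $u$. It follows that $t'$ blocks the prefix $u$ of $x$, which contradicts $x\in E_{t'}$.
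\end{proof}

Put $h:=\lceil 2\log(|\Gamma|\,2^L)\rceil+3$. Since $\log|\Gamma|=kd\log(2d)$ and $d=400k^2L$, we have
\begin{equation}\label{eq.h}
h=O\bigl(L(\log L)^4\bigr).
\end{equation}

\begin{lemma}\label{lem.random}
The sets $U_s\subseteq E_s$ can be chosen so that
\begin{itemize}
\item[(a)] $\sum_{s\in\Gamma}|U_s|\geq|\Gamma|\cdot2^L/4$, and
\item[(b)] there is no sequence $(s_1,x_1),\ldots,(s_h,x_h)$ with $x_j\in E_{s_j}$ for all $j$ and $x_i\in D(s_j,x_j)$ for all $i<j$.
\end{itemize}
\end{lemma}

\begin{proof}
For each pair $(s,x)$ with $x\in E_s$, independently put $x$ into $U_s$ with probability $1/2$. By Lemma~\ref{lem.seeds}(iii) and the symmetry of the binomial distribution, (a) holds with probability at least $1/2$.

Fix a sequence of $h$ pairs with $x_j\in E_{s_j}$. It can violate (b) only if there is a link from $(s_j,x_j)$ to $x_i$ for all $i<j$. Assume that this is so. Then $x_1,\ldots,x_h$ are distinct. By Lemma~\ref{lem.links}(i) each of these links is unique; denote its target by $t_{ij}$. The sequence violates (b) iff $x_i\in U_{t_{ij}}$ for all $i<j$.

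For $i<j<l$, apply Lemma~\ref{lem.links}(ii) with $(s,x)=(s_j,x_j)$, $(\tilde s,\tilde x)=(s_l,x_l)$ and $y=x_i$. This gives $t_{ij}\neq t_{il}$. Hence the $\binom h2$ pairs $(t_{ij},x_i)$ are distinct, and the sequence violates (b) with probability $2^{-h(h-1)/2}$. By the union bound, (b) fails with probability at most
\[
(|\Gamma|\,2^L)^h\cdot 2^{-h(h-1)/2}\ \leq\ 2^{-h}\ <\ 1/2 .
\]
Thus (a) and (b) hold together with positive probability.
\end{proof}

\section{The insufficiency of SE facets}\label{sec.lower}

It remains to reward the constructed parent sets by an SE objective. Such an objective sees only the sets $B$ and $B\cup\{a\}$. We therefore give each node a private parent, which reveals the child in the family.

\begin{theorem}\label{thm.lower}
For every sufficiently large $n$ there is an SE objective $o$ with
\[
1\leq\opt(o)=O\bigl(\log n\,(\log\log n)^4\bigr)\qquad\text{and}\qquad\opt^*(o)\geq\frac{n}{192\,(\log n)^2}\,.
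\]
Together with Theorem~\ref{thm.upper}, this proves \eqref{eq.main}.
\end{theorem}

\begin{proof}
Put $L:=\lfloor\log n\rfloor-1$, so that $n/4<2^L\leq n/2$. We may assume that $N$ contains $E$ and a disjoint copy $E'=\{x':x\in E\}$. Choose the sets $U_s$ by Lemma~\ref{lem.random}, and let
\[
\A:=\bigl\{\,(x\gv B(s,x)\cup\{x'\})\ :\ s\in\Gamma,\ x\in U_s\,\bigr\}.
\]
For these families, \eqref{eq.acyclic} says that $x_i\in D(s_j,x_j)$ for $i<j$. Hence $1\leq\alpha(\A)<h$.

\smallskip\noindent\emph{The objective.}
Call a pair of distinct nodes \emph{allowed} if it lies in $E$ or has the form $\{x,x'\}$, and \emph{forbidden} otherwise. Let $f(S)$ be the number of forbidden pairs in $S$. Let $g(S):=1$ if $S=\{a\}\cup B$ for some $(a\gv B)\in\A$, and $g(S):=0$ otherwise. The function $m:=g-n\cdot f$ is standardized, so $o:=o_m$ is SE by (A). For an acyclic graph $G$ with parent sets $P_a$,
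\[
\langle o,\eta_G\rangle=\sum_{a\in N}\bigl(g(P_a\cup\{a\})-g(P_a)\bigr)-n\cdot\#\{\text{forbidden pairs adjacent in }G\}.
\]
This is at most $0$ if some forbidden pair is adjacent in $G$.

Otherwise, the only possible neighbour of $x'$ is $x$. Then no parent set contains both $x$ and $x'$, so $g(P_a)=0$ for all $a$. Suppose $P_a\cup\{a\}=B(s,x)\cup\{x,x'\}$. Since $B(s,x)\neq\emptyset$, we have $a\neq x'$. So $x'$ is a parent of $a$, which forces $a=x$. Consequently, $\langle o,\eta_G\rangle$ is the number of families of $\A$ that occur in $G$. Families of $\A$ create no forbidden adjacency. We conclude that $o$ equals $1$ on $\A$ and that $\opt(o)=\alpha(\A)$. Now \eqref{eq.h} gives the first claim.

\smallskip\noindent\emph{The fractional point.}
Let each pair $(s,x)$ with $x\in U_s$ contribute the weight $1/(12L^2|\Gamma|)$ to the family $(x\gv B(s,x)\cup\{x'\})$, and let $\eta$ be the resulting vector. The set $N\setminus(B(s,x)\cup\{x,x'\})$ contains $D(s,x)$. Therefore Lemma~\ref{lem.feasible} implies \eqref{eq.poly} for every polymatroid, and $\eta\in\F^*$ by Lemma~\ref{lem.poly}. Finally, by Lemma~\ref{lem.random}(a),
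\[
\langle o,\eta\rangle=\frac{\sum_s|U_s|}{12L^2|\Gamma|}\ \geq\ \frac{2^L}{48L^2}\ \geq\ \frac{n}{192(\log n)^2}\,.\qedhere
\]
\end{proof}

One might hope that objectives computed from data behave better. Consider a database of $M$ records of binary variables indexed by $N$, and let $H(S)$ be the empirical entropy, in nats, of the variables in $S$. The local BIC score is
\[
\operatorname{bic}(a\gv B):=-M\bigl(H(B\cup\{a\})-H(B)\bigr)-2^{|B|}\cdot\tfrac12\ln M .
\]
The \emph{BIC objective} has the components $\operatorname{bic}(a\gv B)-\operatorname{bic}(a\gv\emptyset)$, and it is SE.

\begin{corollary}\label{cor.bic}
The supremum of $\opt^*(o)/\opt(o)$ over BIC objectives of binary databases with $\opt(o)>0$ equals $\sigma_n$. In particular, it satisfies \eqref{eq.main}.
\end{corollary}

\begin{proof}
Both $\opt$ and $\opt^*$ are continuous, so it suffices to obtain each SE objective $o_m$ as a limit of BIC objectives. Below, $T$ ranges over the subsets of $N$ with $|T|\geq2$. By M\"obius inversion, $m(S)=\sum_{T\subseteq S}z_T$ for some real numbers $z_T$. For large $M$ put $\theta_T:=\sqrt{(\ln M+2z_T)/M}$. Then
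\[
P(\xi):=2^{-n}\Bigl(1+\sum_T\theta_T\prod_{a\in T}\xi_a\Bigr)
\]
is a probability distribution on $\{-1,1\}^N$. Take a database of $M$ records whose empirical distribution differs from $P$ by at most $1/M$ at each point.

Let $M\to\infty$ with $n$ and $m$ fixed. The products $\prod_{a\in T}\xi_a$ are orthonormal under the uniform distribution, and $(1+y)\ln(1+y)=y+y^2/2+O(|y|^3)$. Hence
\[
H(S)=|S|\ln2-\tfrac12\sum_{T\subseteq S}\theta_T^2+O\bigl((\ln M/M)^{3/2}\bigr).
\]
Up to an error tending to zero, $M\cdot H(S)$ therefore equals $M|S|\ln2-(2^{|S|}-|S|-1)\cdot\tfrac12\ln M-m(S)$. In the same sense, $\operatorname{bic}(a\gv B)$ equals
\[
-M\ln2-\tfrac12\ln M+m(B\cup\{a\})-m(B).
\]
Subtracting the case $B=\emptyset$ leaves $o_m(a\gv B)$.
\end{proof}

The argument places no bound on the size of the database.

\smallskip
Theorem~\ref{thm.lower} also measures the role of the additional inequalities in \cite[Theorem~3]{CHS17}. The characteristic-imset polytope $\C$ \cite{HLS12} is the image of $\F$ under the linear map
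\[
\ci_\eta(T):=\sum_{a\in T}\ \sum_{B\supseteq T\setminus\{a\}}\eta(a\gv B),\qquad T\subseteq N,\ |T|\geq2 .
\]
It is full-dimensional and contains the zero vector and the all-ones vector. By \cite[\S\,9]{CHS17}, every SE objective is a linear function of $\ci_\eta$, and the facets of $\C$ through the all-ones vector correspond under this map to the SE facets of $\F$.

\begin{corollary}\label{cor.cip}
For large $n$, there are a point $\eta\in\F^*$ and a facet-defining inequality $\langle z,\ci\rangle\leq 1$ for $\C$, tight at neither the zero vector nor the all-ones vector, such that
\[
\langle z,\ci_\eta\rangle\ \geq\ \sigma_n\ \geq\ n/(\log n)^{3+o(1)} .
\]
\end{corollary}

\begin{proof}
Normalize the facets of $\C$ to have right-hand side $0$ or $1$. Those of the first kind hold at $\ci_\eta$ for all $\eta\geq0$, because the unit vectors belong to $\F$. Let $\lambda\geq1$ be the maximum of $\langle z,\ci_\eta\rangle$ over the facets of the second kind and over $\eta\in\F^*$. Then $\ci_\eta\in\lambda\C$ for all $\eta\in\F^*$, so $\lambda\geq\sigma_n>1$. A facet attaining $\lambda$ is violated on $\F^*$, and so it does not contain the all-ones vector.
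\end{proof}

\section{The case of few parent sets}\label{sec.few}

The point in Theorem~\ref{thm.lower} spreads the weight of each node over many parent sets. In contrast, Example~\ref{exa.tour} and the graphs of \cite{BKL11} use one parent set per node. We show that on such points SE facets do much better than $n/(\log n)^{O(1)}$. The proof finds two large sets with few arcs from one to the other and then recurses, a scheme due to Erd\H{o}s and Hajnal \cite{EH89}. Here the two sets are obtained from a suitable polymatroid.

\begin{lemma}\label{lem.pair}
Let $\eta\in\F^*$, let $\varepsilon,\gamma\in(0,1]$, and put $\delta:=\varepsilon\gamma^2/18$. Let $W\subseteq N$ satisfy $\delta|W|\geq1$, and suppose that each $a\in W$ has a family with $\eta(a\gv B_a)\geq\varepsilon$. Then there are $X,Y\subseteq W$ with
\[
|X|\geq\delta|W|,\qquad|Y|\geq\delta^3|W|,\qquad|X\cap B_a|\leq\gamma|X|\ \ \text{for all }a\in Y .
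\]
\end{lemma}

\begin{proof}
Suppose not. Put $q:=|W|$, $\kappa:=\delta q$ and $\tau:=\gamma\kappa$. Let $\nu_j:=\kappa$ for integers $0\leq j<\kappa$, and $\nu_j:=\delta^3q$ for $j\geq\kappa$. This sequence is non-increasing. For every $S\subseteq W$, at most $\nu_{|S|}$ nodes $a\in S$ satisfy $|S\cap B_a|<\tau$. This is trivial if $|S|<\kappa$, and otherwise it holds because $X=S$ would prove the lemma.

Let $\psi(y):=\max\{0,1-y/\tau\}^2$ for $y\geq 0$. This function is non-increasing and vanishes for $y\geq\tau$. Its first differences are at least $-2/\tau$, and its second differences are at most $2/\tau^2$. For $S\subseteq W$ define $f(S):=\sum_{a\in S}\psi(|S\cap B_a|)$. For $x\in W\setminus S$, the increment $f(x\gv S):=f(S\cup\{x\})-f(S)$ equals
\[
\psi(|S\cap B_x|)+\sum_{a\in S:\,x\in B_a}\bigl(\psi(|S\cap B_a|+1)-\psi(|S\cap B_a|)\bigr).
\]
If another node $y\in W\setminus(S\cup\{x\})$ is added to $S$, the first term does not increase, and the possible new summand for $a=y$ is non-positive. Hence, with $j=|S|$,
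\begin{equation}\label{eq.diff}
f(x\gv S)\geq\psi(|S\cap B_x|)-\frac{2\nu_j}{\tau},\qquad f(x\gv S\cup\{y\})-f(x\gv S)\leq\frac{2\nu_j}{\tau^2}\,.
\end{equation}
For $0\leq j<q$ and $S\subseteq N$ put
\[
\beta_j:=\frac{2\nu_j}{\tau}+\frac2{\tau^2}\sum_{l=j}^{q-1}\nu_l,\qquad r(S):=f(S\cap W)+\sum_{j<|S\cap W|}\beta_j .
\]
Since $\beta_j\geq2\nu_j/\tau$ and $\beta_j-\beta_{j+1}\geq2\nu_j/\tau^2$, \eqref{eq.diff} shows that $r$ is a polymatroid. It also shows that $r(a\gv N\setminus(B_a\cup\{a\}))\geq\psi(0)=1$ for $a\in W$. Thus $r(N)\geq\varepsilon q$ by \eqref{eq.poly}.

On the other hand, $f(W)\leq\kappa$, $\sum_{j<q}\nu_j\leq3\kappa^2$ and $\sum_{j<q}(j+1)\nu_j\leq5\kappa^3$. Therefore
\[
r(N)\ \leq\ \kappa+\frac{6\kappa}{\gamma}+\frac{10\kappa}{\gamma^2}\ \leq\ \frac{17\kappa}{\gamma^2}\ <\ \varepsilon q,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm.few}
Suppose that $\eta\in\F^*$ has at most $K$ non-zero components $\eta(a\gv B)$ for each node $a$. Then, for every objective $o$,
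\[
\langle o,\eta\rangle\ \leq\ 32\,K\,n\cdot2^{-\sqrt{\log n}/5}\cdot\opt(o).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.poly}, $\eta$ is a sum of $K$ points of $\F^*$ with at most one non-zero component per node. So assume $K=1$ and $V:=\langle o,\eta\rangle>0$. Put $\ell:=\sqrt{\log n}$. If $\ell<25$, the trivial bound $V\leq n\cdot\opt(o)$ suffices. Otherwise take $\varepsilon,\A,W$ from Lemma~\ref{lem.uniform}. If $\varepsilon<2^{-\ell}$, that lemma gives the claim, since $\alpha(\A)\geq1$.

Assume $\varepsilon\geq2^{-\ell}$. Each $a\in W$ has a family $(a\gv B_a)\in\A$ of weight at least $\varepsilon$. Call a subset of $W$ acyclic if the set of its families is acyclic. Put $p:=\lfloor\ell/5\rfloor$, $\gamma:=2^{-p}$ and $\delta:=\varepsilon\gamma^2/18$. We show by induction on $i=0,\ldots,p$ that every $W'\subseteq W$ with $|W'|\geq\delta^{-3i}$ has an acyclic subset of size $2^i$.

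This is clear for $i=0$. Let $i<p$ and $|W'|\geq\delta^{-3i-3}$, and take $X,Y\subseteq W'$ from Lemma~\ref{lem.pair}. By induction, $Y$ has an acyclic subset $A$ of size $2^i$. The set $X\setminus(A\cup\bigcup_{a\in A}B_a)$ has at least
\[
|X|/2-2^i\ \geq\ \delta^{-3i-2}/2-2^i\ \geq\ \delta^{-3i}
\]
elements, so it has an acyclic subset $A'$ of size $2^i$. No node of $A$ has a parent in $A'$. Hence $A\cup A'$ is acyclic, which completes the induction.

For $\ell\geq25$ we have $\delta^{-3p}\leq2^{0.6\ell(1.4\ell+5)}\leq2^{\ell^2-\ell}\leq|W|$. Thus $\alpha(\A)\geq2^p\geq2^{\ell/5-1}$, and Lemma~\ref{lem.uniform} gives $V\leq12n\cdot2^{-\ell/5}\cdot\opt(o)$.
\end{proof}

In particular, any point of $\F^*$ that witnesses a ratio $n/(\log n)^{O(1)}$ must use $2^{\Omega(\sqrt{\log n})}$ parent sets at some node.

\section{Conclusions}

We have examined how much is lost when the facets of the characteristic-imset polytope in \cite[Theorem~3]{CHS17} are replaced by the SE facets alone. The worst-case loss is a factor $n/(\log n)^{\Theta(1)}$ (Theorems~\ref{thm.upper} and~\ref{thm.lower}), and BIC scores are no exception (Corollary~\ref{cor.bic}). Thus no collection of supermodular functions, however large, improves the worst-case guarantee of the generalized cluster inequalities by more than $(\log n)^{2+o(1)}$. The loss is due to facets of $\C$ that contain neither the zero vector nor the all-ones vector (Corollary~\ref{cor.cip}). On points with few parent sets per node, SE facets do improve on the cluster inequalities by more than any power of $\log n$ (Theorem~\ref{thm.few} and Example~\ref{exa.tour}).

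The exact power of the logarithm in \eqref{eq.main}, which lies between $1$ and $3$, remains open. By Example~\ref{exa.tour}, an improvement in the order of Theorem~\ref{thm.upper} would have to use SE facets other than the generalized cluster inequalities.

\appendix
\section{Nearly orthogonal vectors}

\begin{lemma}\label{lem.orth}
With $\Delta=40kL$ and $d=10k\Delta$, there are vectors $\varphi_u\in\{-1,1\}^d$, $u\in\mathcal T$, such that $|\langle\varphi_u,\varphi_w\rangle|\leq\Delta$ whenever $u\neq w$.
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. For $u\neq w$, the scalar product is a sum of $d$ independent uniform signs. By Hoeffding's inequality \cite{Hoe63}, its absolute value exceeds $\Delta$ with probability at most $2\exp(-\Delta^2/(2d))=2\exp(-2L)$. There are fewer than $4^L/2$ pairs, and $4^L\exp(-2L)<1$.
\end{proof}

\end{document}
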